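\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Spinors annihilated by the Weyl tensor, intrinsic torsion\\ and special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parallel and Killing spinors are annihilated by the Weyl tensor. We prove a converse in all dimensions, for arbitrary spinors. Call a Weyl tensor regular if it is invertible on the Lie algebra that it generates. A Riemannian Einstein manifold whose Weyl tensor is regular and annihilates a spinor at each point locally carries a Killing spinor, apart from one family of exceptions built from half-flat Einstein four-manifolds. In particular, among regular Einstein metrics, the Calabi--Yau, hyperk\"ahler, $\mathrm{G}_2$ and $\mathrm{Spin}(7)$ metrics are recognised by their curvature tensor alone.

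For pure spinors on complex Riemannian manifolds, the method gives a Goldberg--Sachs-type theorem with an explicit rank hypothesis, in which the null structure is parallel in dimensions eight and higher. We also show, with no rank hypothesis, that every algebraically special Hermitian metric on a canonically polarised or Calabi--Yau threefold is conformally K\"ahler.
\end{abstract}

\noindent\textbf{Keywords:} Killing spinors; pure spinors; Weyl tensor; intrinsic torsion; special holonomy; Goldberg--Sachs theorem

\section{Introduction}
Let $(\M,g)$ be a Riemannian manifold of dimension $n\geq4$, with Levi-Civita connection $\nabla$, Riemann tensor $R$ and Weyl tensor $C$. A \emph{Killing spinor} is a non-zero solution of
\begin{equation}\label{eq-Killing}
\nabla_x\xi=\alpha\,x\cdot\xi
\end{equation}
for a constant $\alpha\in\C$. We allow $\alpha=0$. If such a spinor exists, then $g$ is Einstein and
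\begin{equation}\label{eq-int}
C(x,y)\,\xi=0\qquad\text{for all tangent vectors $x,y$.}
\end{equation}
The geometries defined by \eqref{eq-Killing} were determined in \cite{Wang,Baer,BFGK}. They include the Ricci-flat metrics of special holonomy, the Sasaki--Einstein metrics, the nearly K\"ahler six-manifolds and the nearly parallel $\mathrm{G}_2$-manifolds.

We ask whether the algebraic condition \eqref{eq-int} forces \eqref{eq-Killing} to have a solution. This is a question of Goldberg--Sachs type: a degeneracy of the Weyl tensor should yield a geometric structure. Taghavi-Chabert \cite{TC16} classified intrinsic torsion and curvature relative to a pure spinor in order to treat such questions, and \eqref{eq-int} is one of his curvature classes. His Goldberg--Sachs theorem \cite{TC12} makes a null distribution $\N$ integrable when $C(\N,\N,\N,\cdot)=0$, the Cotton--York tensor is degenerate, and $C$ is otherwise generic. He observed in \cite{TC16} that Weyl tensors satisfying \eqref{eq-int} are not generic in this sense, and this observation motivated the conjecture stated there.

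Condition \eqref{eq-int} is also familiar in physics. Van Nieuwenhuizen and Warner \cite{NW} showed that it does not suffice for \eqref{eq-Killing} when the sign of $\alpha$ is prescribed. The condition $R(x,y)\xi=0$ is the gravitational self-duality equation of Acharya and O'Loughlin \cite{AOL}, who identify it with a reduction of holonomy. This identification needs a hypothesis, because the holonomy algebra involves all covariant derivatives of the curvature. Example~\ref{exa} gives a self-dual eight-manifold with no parallel spinor.

The hypothesis we use is \emph{regularity}: the endomorphisms $C(x,y)$ span the Lie algebra that they generate. For each of the algebras concerned, this is the non-vanishing of one determinant, and it is an open and dense condition. Our results are the following.
\begin{itemize}
\item An Einstein metric with regular Weyl tensor satisfying \eqref{eq-int} has local Killing spinors, unless it is built from a half-flat Einstein four-manifold (Theorem~\ref{thm-main}). This is the main theorem. The dimension, the Einstein constant and the algebraic type of $\xi$ are arbitrary.
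\item If $n\geq6$ and the algebra acts irreducibly, it is enough that the Cotton--York tensor vanishes. The Einstein equations then follow (Theorem~\ref{thm-irred}).
\item For pure spinors satisfying \eqref{eq-int} and a rank condition, the conjecture of \cite{TC16} holds. In dimensions eight and higher the whole intrinsic torsion vanishes (Theorem~\ref{thm-pure}).
\item On canonically polarised and Calabi--Yau threefolds, algebraically special Hermitian metrics are conformally K\"ahler (Theorem~\ref{thm-threefold}).
\end{itemize}
We do not know whether regularity can be dropped from the main theorem, and we do not treat the conjecture of \cite{TC16} outside the class \eqref{eq-int}.

Dimension four explains the exception. There, \eqref{eq-int} says that one half of the Weyl tensor vanishes. This holds for $\mathbb{CP}^2$, which has no Killing spinor even locally. The main theorem says that, for regular Weyl tensors, every failure in higher dimensions comes from this four-dimensional one.

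\paragraph{Structure of the paper:} Section~\ref{sec-spin} contains the spinor algebra. Its main point is Lemma~\ref{lem-key}, which extracts from the Bianchi identity a condition depending only on the image of $C$. In section~\ref{sec-alg} we solve the Bianchi identity for each special holonomy algebra. The geometric results are proved in section~\ref{sec-geom}.

\section{Spinor calculus}\label{sec-spin}
\subsection{The Weyl algebra}
Let $V$ be a Euclidean space with orthonormal basis $(e_c)$ and spinor module $S$, with $x\cdot x=-g(x,x)$. We identify $\so(V)$ with $\wedge^2V$, and let $X\in\so(V)$ act on $S$ as $\frac14\sum e_c\cdot Xe_c$. A \emph{Weyl tensor} is an algebraic curvature tensor with zero Ricci contraction, viewed as a symmetric operator on $\so(V)$. The first Bianchi identity gives the standard relation
\begin{equation}\label{eq-Ric}
\sum_c e_c\cdot C(x,e_c)=0
\end{equation}
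between endomorphisms of $S$.

\begin{defn}
The \emph{Weyl algebra} $\w$ of $C$ is the Lie algebra generated by $\im C$. We call $C$ \emph{regular} if $\im C=\w$, or equivalently if $\det(C|_\w)\neq0$.
\end{defn}

By a \emph{special algebra} we mean one of
\[
\mf{su}(m)\subset\so(2m)\ \ (m\geq3),\qquad \mf{sp}(k)\subset\so(4k)\ \ (k\geq1),\qquad \mf g_2\subset\so(7),\qquad \mf{spin}(7)\subset\so(8).
\]
We use the Berger--Simons theorem in its algebraic, Ricci-flat form.

\begin{prop}[\cite{Berger,Simons,Salamon,Wang}]\label{prop-Berger}
For any Weyl tensor there are orthogonal decompositions
\[
V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad \w=\w_1\oplus\dots\oplus\w_r,\qquad C=C_1+\dots+C_r,
\]
where $C_i$ is a Weyl tensor on $V_i$ whose Weyl algebra $\w_i$ is either $\so(V_i)$ or special. The algebra $\w$ annihilates a non-zero spinor if and only if every $\w_i$ is special.
\end{prop}

\begin{lem}
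Let $\h$ be special. Among the Weyl tensors with values in $\h$, those with image $\h$ form an open and dense subset.
\end{lem}
\begin{proof}
We must show that the polynomial $\det(C|_\h)$ is not identically zero, and we may complexify. A long root vector of $\h^\C$ has the form $Y=u\wedge v$, with $u,v$ spanning a totally null plane. Hence $Y\otimes Y$ is a Weyl tensor. Since $\h^\C$ is simple, it has a basis $(Y_j)$ of conjugates of $Y$. Then $\sum Y_j\otimes Y_j$ has image $\h^\C$.
\end{proof}

\subsection{Clifford contraction of the Bianchi identity}
The next lemma is valid over $\R$ or $\C$.

\begin{lem}\label{lem-key}
Let $C$ be a Weyl tensor, and let $\psi:V\to S$ be a linear map such that
\[
C(x,y)\psi(z)+C(y,z)\psi(x)+C(z,x)\psi(y)=0\qquad\text{for all $x,y,z$.}
\]
Then
\begin{equation}\label{eq-key}
\sum_c e_c\cdot X\psi(e_c)=0\qquad\text{for all $X\in\im C$.}
\end{equation}
\end{lem}
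\begin{proof}
Put $z=e_c$, multiply by $e_c$ and sum. The last two terms drop out by \eqref{eq-Ric}.
\end{proof}

\subsection{Pure spinors}
Let $N\oplus N'$ be a splitting of a complex inner product space of dimension $2m\geq6$ into totally null subspaces, with dual bases $(n_a)$ and $(n^a)$. We realise the spinors as $\wedge^\bullet N'$. The vector $n^a$ acts by exterior multiplication, and $n_a$ acts as $-2\iota_a$, where $\iota_a$ is contraction. The pure spinor of $N$ is $\xi=1$. Its annihilator in $\so(2m,\C)$ is $\mf{sl}(N)\oplus\wedge^2N$, where the first summand preserves degrees and the second lowers them by two.

\begin{lem}\label{lem-pure}
Let $\mathcal R\subset\mf{sl}(N)\oplus\wedge^2N$ be a subspace projecting onto $\mf{sl}(N)$. Suppose that $\psi:N\oplus N'\to\wedge^2N'$ satisfies \eqref{eq-key} for all $X\in\mathcal R$.
\begin{enumerate}
\item If $m\geq4$, then $\psi=0$.
\item If $m=3$, then $\psi|_N\in N'\otimes\wedge^2N'$ is totally skew. If in addition $\mathcal R=\mf{sl}(N)$, then $\psi|_{N'}=0$.
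\end{enumerate}
\end{lem}
\begin{proof}
Write $\Gamma_a=\psi(n_a)$ and $H^a=\psi(n^a)$. Let $X_*\in\mf{sl}(N)$ act on $N'$ by sending $n^1$ to $n^3$ and the other basis vectors to zero.

The part of \eqref{eq-key} of degree three reads $\sum n^a\wedge X\Gamma_a=0$ for all $X\in\mf{sl}(N)$. Its solutions form a submodule of $N'\otimes\wedge^2N'$. This module has two non-isomorphic irreducible summands, $\wedge^3N'$ and the kernel of skew-symmetrisation, so it suffices to test one element of each. The element $n^1\otimes n^1\wedge n^2$ of the kernel violates the equation for $X=X_*$. For $\Gamma_a=\iota_a\varphi$ with $\varphi\in\wedge^3N'$, the left side is $2X\varphi$, and a non-zero $\varphi$ is invariant only when $m=3$. Thus $\Gamma$ is totally skew, and it vanishes if $m\geq4$.

If $\Gamma=0$ or $\mathcal R=\mf{sl}(N)$, the part of degree one reads $\sum\iota_aXH^a=0$ for all $X\in\mf{sl}(N)$. The module $N\otimes\wedge^2N'$ is the sum of its tracefree and pure trace parts, which are irreducible and non-isomorphic. The tracefree element $n_3\otimes n^1\wedge n^2$ violates the equation for $X=X_*$. For $H^a=n^a\wedge\vartheta$, the left side is $(m-2)X\vartheta$. Hence $H=0$.
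\end{proof}

\section{Algebraic constraints on the intrinsic torsion}\label{sec-alg}
Let $\h\subset\so(V)$ be special, and let $\m$ be the orthogonal complement of its normaliser. We recall these modules from \cite{Salamon}:
\[
\begin{array}{||c|c|c||}
\hline
\h&V^\C&\m^\C\\
\hline
\mf{su}(m)&N\oplus N'&\wedge^2N\oplus\wedge^2N'\\
\mf{sp}(k)&E\otimes\C^2&\wedge^2_\circ E\otimes\odot^2\C^2\\
\mf g_2&\C^7&\C^7\\
\mf{spin}(7)&\C^8&\C^7\\
\hline
\end{array}
\]
Here $E=\C^{2k}$ has a symplectic form $\sigma$, and $\h$ acts trivially on $\C^2$. The module $\m$ vanishes only for $\mf{sp}(1)$. It contains a copy of $V$ only for $\mf{su}(3)$ and $\mf g_2$, and in these two cases $\m\cong V$.

\begin{prop}\label{prop-alg}
Let $C$ be a Weyl tensor with image $\h$, and let $F=V$ or $F=\m$. Every linear map $\beta:V\to F$ satisfying
\begin{equation}\label{eq-B}
C(x,y)\beta(z)+C(y,z)\beta(x)+C(z,x)\beta(y)=0
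\end{equation}
is $\h$-equivariant.
\end{prop}
\begin{proof}
If $\xi$ is a spinor annihilated by $\h$, then $\psi(z)=\beta(z)\cdot\xi$ satisfies the hypothesis of Lemma~\ref{lem-key}, for either choice of $F$.

\medskip\noindent\emph{The case $\mf{su}(m)$, $F=\m$.} Take $\xi=1$. Up to a constant, $\psi$ is the $\wedge^2N'$-component of $\beta$, which determines $\beta$ by reality. By Lemma~\ref{lem-pure}, $\beta=0$ if $m\geq4$. If $m=3$, then $\beta$ is the real part of a $(3,0)$-form, and so is equivariant.

\medskip\noindent\emph{The case $\mf{su}(m)$, $F=V$.} By reality we may replace $\beta$ by its component $V^\C\to N$. Since $C(N,N)=C(N',N')=0$, the expression $g(C(x,y)z,w)$, for $x,z\in N$ and $y,w\in N'$, is symmetric in $x,z$ and in $y,w$.

For $x\in N'$ and $y,z\in N$, equation \eqref{eq-B} gives $C(x,z)\beta y=C(x,y)\beta z=C(x,\beta z)y$. Taking the trace over $y$ shows that $\tr(X\beta|_N)=0$ for all $X\in\mf{sl}(N)$. So $\beta|_N$ is a scalar.

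For $x\in N$ and $y,z,w\in N'$, pair \eqref{eq-B} with $w$. It follows that $g(C(x,w)\beta z,y)$ is symmetric in $y,z$. Hence $g(X\beta z,y)$ is symmetric for all $X\in\mf{sl}(N)$. Take $X=\phi\otimes v$, with $\phi\in N^*$ and $0\neq v\in\ker\phi$. Then $\phi\circ\beta|_{N'}$ is a multiple of $g(v,\cdot)$. As $\dim\ker\phi\geq2$, it is zero. Thus $\beta|_{N'}=0$.

\medskip\noindent\emph{The case $\mf{sp}(k)$.} We have $C(a\otimes h,b\otimes h')=\det(h,h')\Psi_{ab}$, where the $\Psi_{ab}$ span $\mf{sp}(E)$ and $\sigma(\Psi_{ab}c,d)$ is totally symmetric. Fix $h\in\C^2$, and let $\beta_c$ be the component of $\beta(c\otimes h)$ in one of the copies of $E$ or $\wedge^2_\circ E^*$ that make up $F^\C$. Evaluating \eqref{eq-B} on $a\otimes h'$, $b\otimes h$, $c\otimes h$ gives
\begin{equation}\label{eq-sp}
\Psi_{ab}\beta_c=\Psi_{ac}\beta_b .
\end{equation}
Suppose $\beta_c\in E$. Pairing \eqref{eq-sp} with $d$ shows that $q(b,\beta_c)=q(c,\beta_b)$ for $q=\sigma(\Psi_{ad}\,\cdot,\cdot)$, and hence for every symmetric form $q$. Taking $q=\phi^2$, we see that every $\phi\in E^*$ is an eigenvector of the transpose of $c\mapsto\beta_c$. This map is therefore a scalar.

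Suppose $\beta_c\in\wedge^2_\circ E^*$. Evaluate \eqref{eq-sp} on $(d,e)$ and sum cyclically over $c,d,e$. The right side vanishes, since $\Psi_{ac}d=\Psi_{ad}c$. With $\nu_f(c,d)=\beta_c(d,f)-\beta_d(c,f)$, we obtain
\[
\nu_{Xe}(c,d)+\nu_{Xc}(d,e)+\nu_{Xd}(e,c)=0\qquad\text{for all $X\in\mf{sp}(E)$.}
\]
For $X=\sigma(f,\cdot)f$ this says $\sigma(f,\cdot)\wedge\nu_f=0$. By exactness of the Koszul complex, $\nu_f=\sigma(f,\cdot)\wedge\phi$ for some $\phi\in E^*$ independent of $f$. The map $\beta\mapsto\nu$ is injective, so $\beta_c=\phi(c)\sigma$. Since $\beta_c$ is tracefree, it vanishes.

\medskip\noindent\emph{The cases $\mf g_2$ and $\mf{spin}(7)$, $F=V$.} This also covers $F=\m$ for $\mf g_2$. Here $\h$ is the annihilator of a real spinor $\xi$. The components of \eqref{eq-key} along $\xi$ and orthogonal to $\xi$ give
\[
\tr(X\beta)=0,\qquad X\beta+\beta^tX\in\h\qquad\text{for all $X\in\h$.}
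\]
The solutions form a submodule, containing the scalars, of $\mathrm{End}\,V=\R\oplus\odot^2_\circ V\oplus\h\oplus\m$. The four summands are irreducible and pairwise non-isomorphic. The first condition excludes $\h$. The second excludes $\m$, since $0\neq[\h,\m]\subset\m$. For $\beta=e\otimes e$, the second condition requires $e\wedge Xe\in\h$. This fails when $Xe\neq0$, because a non-zero real decomposable $2$-form acts invertibly on spinors. So only the scalars remain.

\medskip\noindent\emph{The case $\mf{spin}(7)$, $F=\m$.} The map $A\mapsto A\xi$ identifies $\m$ with $U=\xi^\perp\subset S^+$. Both $V$ and $S^-$ are isomorphic to the spinor module $\Delta$ of $\so(U)$. Clifford multiplication $V\otimes U\to S^-$ is a non-zero equivariant map, and is therefore a multiple of the Clifford action of $U$ on $\Delta$. Write $\psi=\sum s_i\otimes u_i$, with $s_i\in\Delta$ and $(u_i)$ an orthonormal basis of $U$. For $X=u_i\wedge u_j$, equation \eqref{eq-key} becomes $u_i\cdot s_j=u_j\cdot s_i$. For distinct $i,j,l$, the spinor $u_l\cdot u_i\cdot s_j$ is then symmetric in $i,j$ and skew in $l,i$, so it vanishes. Hence $\psi=0$.
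\end{proof}

\section{Differential geometry}\label{sec-geom}
Except in section~\ref{sec-Herm}, we work locally, so no global spin structure is needed. Recall that $d^\nabla C=0$ if and only if the Cotton--York tensor vanishes, as it does for Einstein metrics.

\subsection{Intrinsic torsion}\label{sec-torsion}
Suppose that at every point $C$ is regular and annihilates a non-zero spinor. We restrict to a small connected open set on which $C$ has constant rank. The Weyl algebras then form a smooth bundle. By Proposition~\ref{prop-Berger} they lie in finitely many conjugacy classes, each of which is compact. We can therefore choose an orthonormal frame in which $\w$ is constant.

Write $T$ for the tangent bundle, $\mf z$ for the centraliser of $\w$ in $\so(T)$, and $\m_i\subset\so(V_i)$ for the module attached to $\w_i$ in section~\ref{sec-alg}. Then
\[
\so(T)=\w\oplus\mf z\oplus\m,\qquad \m=\bigoplus_{i\geq1}\m_i\oplus\bigoplus_{0\leq i<j}V_i\wedge V_j,
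\]
and $\m$ contains no non-zero $\w$-invariant element. Accordingly $\nabla=D+\tau$, where the connection form of $D$ takes values in $\w\oplus\mf z$, and $\tau:T\to\m$ is the intrinsic torsion.

This set-up, and the next two propositions, also apply to Lorentzian cones over Riemannian manifolds, where $V_0$ contains the timelike direction.

\begin{prop}\label{prop-inv}
If $d^\nabla C=0$, then $\tau$ is $\w$-equivariant.
\end{prop}
\begin{proof}
The form $d^DC$ takes values in $\w$. So the $\m$-component of $d^\nabla C=0$ is
\[
[C(x,y),\tau_z]+[C(y,z),\tau_x]+[C(z,x),\tau_y]=0 .
\]
For $i\geq1$, taking $x,y\in V_i$ and $z\perp V_i$ shows that $\tau_z$ commutes with $\w_i$. Hence $\tau$ has no component in $V_i\wedge V_j$ for $i,j\geq1$, and its components in $\m_i$ and $V_0\wedge V_i$ vanish on $V_i^\perp$. Their restrictions to $V_i$ are equivariant by Proposition~\ref{prop-alg}.
\end{proof}

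The separation of the factors $V_i$ in this proof follows Szab\'o \cite{Szabo}. Structures with invariant intrinsic torsion were studied by Cleyton and Swann \cite{CS}. The next step shows that such torsion enlarges the holonomy algebra only slightly.

\begin{prop}\label{prop-hol}
Suppose that the metric is Ricci-flat. Then
\begin{equation}\label{eq-Dtau}
D_x\tau=0\quad(x\in V_0^\perp),\qquad (D_z\tau)_y=-\tau_{\tau_yz}\quad(z\in V_0).
\end{equation}
On a small open set where $\tau$ has constant rank, the holonomy algebra satisfies
\begin{equation}\label{eq-hol}
\w\subset\mf{hol}\subset\w\oplus\mf z\oplus\tau(T).
\end{equation}
\end{prop}
\begin{proof}
Put $\mu(x,y)=(D_x\tau)_y$, and let $\Theta(x,y)=\tau_yx-\tau_xy$ be the torsion of $D$. The curvatures of the two connections are related by
\begin{equation}\label{eq-curv}
C(x,y)=R^D(x,y)+\mu(x,y)-\mu(y,x)+\tau_{\Theta(x,y)}+[\tau_x,\tau_y].
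\end{equation}
By Proposition~\ref{prop-inv} and the $\m$-component of \eqref{eq-curv}, the bilinear map $\mu(x,y)-\mu(y,x)$ is equivariant. Each map $\mu(x,\cdot)$ is also equivariant, since $D$ preserves $\w$. Together these facts show that $\mu'(x,y)=\mu(Xx,y)$ is symmetric, for every $X\in\w$.

Thus $\mu'$ is equivariant in each variable separately. For $Y,Z\in\w$ we get
\[
Y\cdot Z\cdot\mu'(x,y)=\mu'(Yx,Zy)=Z\cdot Y\cdot\mu'(x,y).
\]
The values of $\mu'$ are therefore annihilated by $[\w,\w]=\w$, so $\mu'=0$. Since $\w T=V_0^\perp$, this is the first equation of \eqref{eq-Dtau}. Equivariant maps $T\to\m$ vanish on $V_0$. Hence the second equation is the $\m$-component of \eqref{eq-curv} for $x=z$.

By \eqref{eq-Dtau}, the bundle $\mf q=\tau(T)$ is $D$-parallel. Its stabiliser $\mf n$ in $\w\oplus\mf z$ is then $D$-parallel too, and contains $\w$ and the values of $R^D$. Now \eqref{eq-curv} gives $[\mf q,\mf q]\subset\mf n\oplus\mf q$. It follows that $\mf n\oplus\mf q$ is preserved by $\nabla=D+\tau$. It contains the values of the curvature, so it contains $\mf{hol}$ by the Ambrose--Singer theorem.
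\end{proof}

\subsection{Irreducible Weyl algebras}
\begin{thm}\label{thm-irred}
Let $(\M,g)$ be a Riemannian manifold of dimension $n\geq6$ with vanishing Cotton--York tensor. Suppose that at every point $\im C$ is conjugate to a special algebra $\h\subset\so(n)$. Then every point of a dense open set has a neighbourhood on which one of the following holds:
\begin{enumerate}
\item $g$ is Ricci-flat, with holonomy algebra $\h$;
\item $\h=\mf{su}(3)$, and $g$ is strictly nearly K\"ahler;
\item $\h=\mf g_2$, and $g$ is induced by a nearly parallel, non-parallel $\mathrm G_2$-structure.
\end{enumerate}
In the last two cases $g$ is Einstein with positive scalar curvature.
\end{thm}
\begin{proof}
By Proposition~\ref{prop-inv}, $\tau$ can be non-zero only if $\h$ is $\mf{su}(3)$ or $\mf g_2$. In the first case $\nabla J$ is totally skew. In the second the unit spinor of the structure satisfies $\nabla_x\xi=f\,x\cdot\xi$ with $f$ real. Where $\tau\neq0$ we therefore obtain cases 2 and 3, and such metrics are Einstein with positive scalar curvature \cite{Gray,BFGK}.

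Suppose that $\tau=0$ on an open set. Then $R$, like $C$, has no $\m$-component. Let $\mathrm P$ be the Schouten tensor. Up to sign, $R-C$ is the symmetric operator $A\mapsto\mathrm PA+A\mathrm P$, so this operator vanishes on $\m$. Hence $\mathrm P$ commutes with $[\m,\m]$.

Now $\m+[\m,\m]$ is a non-zero ideal of the simple algebra $\so(n)$, and the adjoint module $\h$ does not occur in $\m$. So $[\m,\m]\supset\h$. By irreducibility $\mathrm P$ is a scalar, and hence zero. Thus $R=C$ takes values in the parallel bundle $\h$ and spans it, which is case 1.
\end{proof}

\begin{rem}
Suppose that a connected Riemannian manifold has a $G$-structure with special Lie algebra $\h\subset\so(n)$, $n\geq6$, and that $R$ takes values in $\h$. In other words, $\nabla$ is an instanton. Then $g$ is Ricci-flat, and hence real-analytic \cite{DK}. If $R$ has rank $\dim\h$ at a single point, Theorem~\ref{thm-irred} and analyticity show that the holonomy algebra of $\M$ is $\h$.
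\end{rem}

\subsection{Killing spinors}
We normalise an Einstein metric by $\mathrm{Ric}=\varepsilon(n-1)g$ with $\varepsilon\in\{0,\pm1\}$. Its \emph{associated Ricci-flat manifold} $\widehat\M$ is $\M$ itself if $\varepsilon=0$, and the cone $\varepsilon\,dr^2+r^2g$ otherwise. The curvature of the cone, as a $(3,1)$-tensor, is $C$ extended by zero in the radial direction. Locally, $\M$ has a Killing spinor if and only if $\widehat\M$ has a non-zero parallel spinor \cite{Baer,Bohle}.

By a \emph{half-flat cone} we mean the cone over a Riemannian Einstein four-manifold with $\varepsilon\neq0$ on which exactly one half of the Weyl tensor vanishes.

\begin{thm}\label{thm-main}
Let $(\M,g)$ be a connected Riemannian Einstein manifold of dimension $n\geq4$. Suppose that, at each point of a non-empty open set $\mathcal U$, the Weyl tensor is regular and annihilates a non-zero spinor. Then one of the following holds.
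\begin{enumerate}
\item[(a)] Every point of $\M$ has a neighbourhood carrying a Killing spinor.
\item[(b)] Near some point of $\mathcal U$, there is an Einstein metric $g'$ conformal to $g$ whose associated Ricci-flat manifold has a half-flat cone as a local factor. If $\varepsilon\geq0$, one can take $g'=g$.
\end{enumerate}
In particular, (a) holds if the Weyl algebra has no ideal $\mf{sp}(1)$.
\end{thm}
\begin{proof}
The metric is real-analytic, so a local Killing spinor can be continued along every path. It is therefore enough to argue on a small open subset of $\widehat\M$ on which Proposition~\ref{prop-hol} applies.

\medskip\noindent\emph{Step 1: reduction to a factor of generic holonomy.} Assume first that $\mf{hol}$ preserves no null line. This is automatic when $\varepsilon\geq0$. Then every invariant subspace is non-degenerate. By the de Rham--Wu theorem \cite{Wu}, $\widehat\M$ is locally the product of a flat manifold and irreducible Ricci-flat manifolds. The holonomy algebra of each of the latter is special or is the full orthogonal algebra, and for a Lorentzian factor only the second case occurs \cite{Berger,DO}. If all are special, there is a parallel spinor, and (a) holds.

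\medskip\noindent\emph{Step 2: such a factor is five-dimensional.} Suppose that a factor, with tangent bundle $T'$, has holonomy algebra $\so(T')$. We apply section~\ref{sec-torsion} to this factor. It is not flat, so $T'$ contains some $V_i$ with $i\geq1$. Put $d=\dim T'-\dim V_i$. Up to trivial summands, we have isomorphisms of $\w_i$-modules
\[
\so(T')\cong\w_i\oplus\m_i\oplus V_i^{\oplus d},\qquad \w\oplus\mf z\oplus\tau(T')\cong\w_i\oplus\tau(V_i).
\]
By \eqref{eq-hol}, $\m_i\oplus V_i^{\oplus d}$ is isomorphic to $\tau(V_i)$, which is zero or a copy of $V_i$. This leaves three possibilities.
\begin{itemize}
\item $\w_i=\mf{sp}(1)$, $d=0$ and $\tau=0$. Then $\w_i$ is parallel and equals the holonomy algebra, a contradiction.
\item $\w_i$ is $\mf{su}(3)$ or $\mf g_2$, $d=0$ and $\tau\neq0$. By the proof of Theorem~\ref{thm-irred} the factor has positive scalar curvature, again a contradiction.
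\item $\w_i=\mf{sp}(1)$, $d=1$ and $\tau\neq0$.
\end{itemize}

\noindent\emph{Step 3: the factor is a cone.} In the third case let $z$ be a unit vector field orthogonal to $V_i$. Then $Dz=0$ and $\nabla_zz=0$. The endomorphism $By=\nabla_yz=\tau_yz$ of $V_i$ is non-zero and commutes with $\mf{sp}(1)$. It is thus a quaternion $a+b$, with $a$ real and $b$ skew, $b^2=-|b|^2$.

By \eqref{eq-Dtau}, $a$ and $|b|^2$ are constant along $V_i$, and $D_zB=-B^2$. The latter gives
\[
z(a)=|b|^2-a^2,\qquad z(|b|^2)=-4a|b|^2 .
\]
Where $b\neq0$, the distribution $V_i$ is bracket-generating, so $a$ and $|b|^2$ are locally constant. The two equations then force $a=|b|=0$, which is absurd. Hence $b=0$ and $a\neq0$. The vector field $z/a$ satisfies $\nabla(z/a)=\mathrm{Id}$, so the factor is locally a cone. It is Ricci-flat with Weyl algebra $\mf{sp}(1)$, and is therefore a half-flat cone. This is (b), with $g'=g$.

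\medskip\noindent\emph{Step 4: invariant null lines.} Finally, let $\varepsilon=-1$ and suppose that $\mf{hol}$ preserves a null line. The semisimple algebra $\w$ acts trivially on it, so it is spanned by a parallel null vector field $\ell$. The inner product of $\ell$ with $r\partial_r$ has the form $ru$, where $u$ is a nowhere zero function on $\M$ satisfying $\nabla^2u=ug$ and $|du|^2=u^2$. The Ricci tensor of $g'=u^{-2}g$ is
\[
\mathrm{Ric}+(n-2)u^{-1}\nabla^2u+\big(u^{-1}\tr\nabla^2u-(n-1)u^{-2}|du|^2\big)g=0 .
\]
The hypotheses on the Weyl tensor are conformally invariant, so Steps 1--3 apply to $g'$. Either (b) holds, or $g'$ has a parallel spinor. In the second case $g$ has a non-zero twistor spinor. On an Einstein manifold with non-zero scalar curvature, every twistor spinor is a sum of Killing spinors \cite{BFGK}, and (a) follows.
\end{proof}

\begin{exa}\label{exa}
Case (b) cannot be omitted. The Weyl tensor of $\mathbb{CP}^2$ is self-dual, with eigenvalues proportional to $(2,-1,-1)$, so it is regular. The cone over $\mathbb{CP}^2$ is Ricci-flat, its curvature annihilates spinors, and its holonomy algebra is $\so(5)$. Its product with $\R^{n-5}$ solves $R(x,y)\xi=0$ in each dimension $n\geq5$, but has no parallel spinor.
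\end{exa}

\subsection{Relation to the Goldberg--Sachs theorem}
Let $\xi$ be a holomorphic pure spinor field on a complex Riemannian manifold of dimension $2m\geq6$, with totally null distribution $\N$. The conjecture of \cite{TC16} concerns Einstein metrics that are not conformally flat and satisfy $C(\N,\N,\N,\cdot)=0$. Its conclusion is that
\begin{equation}\label{eq-conj}
g(\nabla_xy,z)\ \text{ is totally skew in sections $x,y,z$ of $\N$.}
\end{equation}
Condition \eqref{eq-int} implies $C(\N,\N,\cdot,\cdot)=0$, so it defines a subclass of these Weyl tensors.

\begin{thm}\label{thm-pure}
Suppose that the Cotton--York tensor vanishes, that \eqref{eq-int} holds, and that at each point the endomorphisms $C(x,y)|_\N$ span $\mf{sl}(\N)$. Then \eqref{eq-conj} holds. If $m\geq4$, then $\N$ is parallel. If $m\geq4$ and $g$ is Einstein, then $g$ is Ricci-flat and $\xi$ is locally proportional to a parallel spinor.
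\end{thm}
\begin{proof}
Differentiating \eqref{eq-int} and using $d^\nabla C=0$ shows that $\psi=\nabla\xi$ satisfies the hypothesis of Lemma~\ref{lem-key}. At a point, choose a null complement $N'$ to $\N$. Then $\psi$ takes values in $\C\xi\oplus\wedge^2N'$. Its first component is annihilated by $\im C$, so Lemma~\ref{lem-pure} applies to the second. Up to a constant, this second component is $g(\nabla_xy,z)$ with $y,z\in\N$. This proves the first two claims.

If $g$ is Einstein and $\N$ is parallel, then the constant curvature tensor $R-C$ preserves $\N$, and so vanishes. Hence $R(x,y)\xi=0$, and the parallel line bundle $\C\xi$ is flat.
\end{proof}

The restriction $m\geq4$ is natural: in dimension six, \eqref{eq-int} also holds on nearly K\"ahler manifolds, where $\N$ is not integrable.

\subsection{Application to Hermitian threefolds}\label{sec-Herm}
Call a Hermitian metric \emph{algebraically special} if $C(\N,\N,\N,\cdot)=0$ for $\N=T^{1,0}\M$. This is a conformally invariant version of Gray's second curvature identity \cite{Gray2}. In complex dimension three, compactness can replace both the rank condition and the field equations.

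\begin{thm}\label{thm-threefold}
Let $\M$ be a compact complex threefold that has ample canonical bundle, or admits a K\"ahler metric with holonomy $\mathrm{SU}(3)$. Every algebraically special Hermitian metric $g$ on $\M$ is globally conformally K\"ahler. If $g$ is also Einstein, it is K\"ahler--Einstein.
\end{thm}
\begin{proof}
Let $(e_i)$ be a unitary frame of $T^{1,0}\M$, and let $D$ now denote the projection of $\nabla$ to $T^{1,0}\M$ and $T^{0,1}\M$. Integrability means that $\nabla_{e_l}e_i$ has type $(1,0)$. The intrinsic torsion therefore reduces to $H^k_{ij}=g(\nabla_{\bar e_k}e_i,e_j)$. We sum over repeated indices. From $[e_q,\bar e_k]^{0,1}=D_{e_q}\bar e_k-H^k_{qp}\bar e_p$ we obtain
\begin{equation}\label{eq-Herm}
g(R(e_q,\bar e_k)e_i,e_j)=D_qH^k_{ij}+H^k_{qp}H^p_{ij},\qquad \partial_q\eta^k=D_q\eta^k+H^k_{qp}\eta^p ,
\end{equation}
where $\eta$ is any $(0,1)$-form, $\eta^k=\eta(\bar e_k)$ and $\partial_q\eta^k=(\partial\eta)(e_q,\bar e_k)$.

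Write $H^k_{ij}=\epsilon_{ijl}t^{lk}$, so that $t$ is a section of $\wedge^{0,1}\otimes\wedge^{0,1}\otimes\wedge^{3,0}$. Extend $\partial$ to this bundle using $D$ on the last factor. Then
\[
\partial_qt^{lk}=\big(D_qt^{lk}+H^k_{qp}t^{lp}\big)+\epsilon_{qpr}t^{rl}t^{pk}.
\]
Since $g$ is algebraically special, the curvature component in \eqref{eq-Herm} is a multiple of $\mathrm P_{qi}\delta^k_j-\mathrm P_{qj}\delta^k_i$. So the expression in brackets is skew in $l,k$. The last term is skew as well. The symmetric part $s$ of $t$ therefore satisfies $\partial s=0$.

The $(2,0)$-curvature of $D$ on $\wedge^{3,0}$ is $-g(R(e_p,e_q)e_i,\bar e_i)$. Its Weyl part vanishes by hypothesis, and its Schouten part vanishes because $\mathrm P$ is symmetric. Hence $D^{0,1}$ makes $\wedge^{0,3}$ a holomorphic line bundle $L$, with $c_1(L)=c_1(\M)$, and
\[
\bar s\in H^0(\M,\odot^2\Omega^1\otimes L).
\]

In both cases of the theorem $\M$ has a K\"ahler--Einstein metric \cite{Yau}, so $\odot^2\Omega^1$ is polystable \cite{Kobayashi}. If the canonical bundle $K$ is ample, then $\odot^2\Omega^1\otimes L$ has slope $-\frac13K^3<0$ with respect to $K$. If the holonomy is $\mathrm{SU}(3)$, this bundle is stable of rank six and slope zero. In either case it has no non-zero section, so $s=0$.

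Thus $H$ is pure trace, which means that the Hermitian form satisfies $d\omega=\theta\wedge\omega$. In real dimension six this forces $d\theta=0$. Since $\M$ admits a K\"ahler metric, $\theta$ is exact by Vaisman's theorem \cite{Vaisman}. So $g=u^{-2}g_0$ with $g_0$ K\"ahler.

If $g$ is Einstein, the conformal change formula for the Ricci tensor shows that the $g_0$-Hessian of $u$ is $J$-invariant. The gradient of $u$ is then holomorphic. As $\M$ has no non-zero holomorphic vector field, $u$ is constant.
\end{proof}

\end{document}
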